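\documentclass[aps,prd,floatfix,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\ket}[1]{\left| #1 \right\rangle}

\begin{document}

\title{Multiply controlled gates with trapped ions: a constant number of pulses and no ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two-ion controlled-$Z$ gate to any number of ions, using a number of programmable global entangling pulses that does not grow with the chain. Twenty pulses implement any multiply controlled $SU(2)$ gate exactly with no extra ion. They also implement the controlled-$Z$ or Toffoli gate of any size if one spectator ion, in an arbitrary state, can be borrowed. With a larger constant, every multiply controlled one-qubit gate can be implemented with no extra ion. This answers a question of Bravyi, Maslov, and Nam.
\end{abstract}

\maketitle

\section{Introduction}
The ions in a linear trap share their vibrational modes, so a laser can entangle any of them with any other. In their introduction to this platform, Bernardini, Chakraborty, and Ord\'o\~nez \cite{guide} establish its universality by building the two-ion controlled-$Z$ ($CZ$) gate of Cirac and Zoller \cite{CZ} from three sideband pulses, an auxiliary atomic level, and a mode cooled to its ground state. Many algorithms need the $N$-ion version of this gate, which changes the sign of just one of the $2^N$ basis states. Up to one-qubit rotations, it is both the $N$-qubit Toffoli gate and the reflection used in Grover's search.

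The Cirac--Zoller scheme extends to this case, at the price of about $2N$ sideband $\pi$ pulses \cite{CZ,Fang,Kang}. Groenland \textit{et al.} \cite{Groenland} obtain a multiply controlled $SU(2)$ gate from $2N$ uniform M\o lmer--S\o rensen gates, which need neither the auxiliary level nor the ground state. There are also single-step proposals, which are approximate \cite{singlestep}, and numerically optimized sequences for up to five ions \cite{Arguello}.

Shorter exact sequences become possible when the coupling of each pair of ions can be programmed separately within one \textbf{global pulse} \cite{Grzesiak}. Bravyi, Maslov, and Nam \cite{BMN} showed that four such pulses suffice if up to $2N$ extra ions are prepared in $\ket0$. With logarithmically many extra ions they need $2\log^*N-1$ pulses, where $\log^*$ is the iterated logarithm. They left open whether a constant count is possible with few or no ancillas. With at most one extra ion, the best bounds we know of come from circuits of logarithmic depth \cite{Nie,Gidney,Vandaele}, run at one pulse per layer of $CNOT$ gates. In the related model of unbounded fan-out gates the answer is negative: Zhou \cite{Zhou} recently proved that an exact Toffoli gate of constant depth requires a superlinear number of ancillas.

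Here we show that for global pulses the answer is positive, even with no ancilla. Table~\ref{tab:results} lists our results, all of which are exact and hold for every $N$. We rely on two known tools, the OR reduction of H\o yer and \v{S}palek \cite{HS} and the use of control qubits as conditionally clean workspace \cite{Nie,KG}. These reduce a large gate to exponentially smaller ones, but repeating the reduction gives an unbounded count. The main new step is to perform the small gates in four pulses, using ions whose state is unknown.

\begin{table}[ht]
\caption{Number of global pulses sufficient for an exact gate on $N$ ions. The notation is defined in Sec.~\ref{sec:gates}. The earlier construction in the first row uses $O(\log\log N)$ further clean ions.}
\begin{tabular}{|l|l|l|c|}
\hline
Gate & Extra ions & From earlier work & This work\\
\hline\hline
$CZ_N$ & $\lceil\log_2(N+1)\rceil$ clean & $2\log^*N-1$ \cite{BMN} & 6\\
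$CZ_N$ & one clean & $O(\log N)$ \cite{Nie} & 14\\
$CZ_N$ & one borrowed & $O(\log N)$ \cite{Nie} & 20\\
$C_{N-1}(W)$, $W\in SU(2)$ & none & $O(\log N)$ \cite{Nie,Barenco} & 20\\
$C_{N-1}(W)$, $W\in U(2)$ & none & $O(\log N)$ \cite{Nie,Gidney,Vandaele} & $O(1)$\\
\hline
\end{tabular}
\label{tab:results}
\end{table}

Secs.~\ref{sec:gates} and \ref{sec:pulses} define the gates and the pulses. Sec.~\ref{sec:blocks} develops three building blocks, which Sec.~\ref{sec:main} assembles into the first four rows of the table. The last row is proved in Sec.~\ref{sec:none}, and Sec.~\ref{sec:conclusion} discusses the limits of the results.

\section{Multiply controlled gates\label{sec:gates}}
We write $X,Y,Z$ for the Pauli operators, and $[P]$ for the number that is 1 if the statement $P$ is true and 0 otherwise. A \textbf{register} $A$ is a set of $|A|$ ions, and $\Pi_A$ projects onto its state $\ket{0\dots0}$. We call the range of $\Pi_A$ ``the subspace $A=0$'' and its orthogonal complement ``the subspace $A\neq0$''. Overall phases are ignored throughout.

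Let $\Pi$ be this projector for $n$ control ions, and let $W$ be a unitary on a target ion. The gates of interest are
\begin{equation}
C_n(W)=\Pi\otimes W+(\mathbb I-\Pi)\otimes\mathbb I\;,\qquad \Phi_n(\theta)=e^{i\theta\Pi}\;,\qquad CZ_n=\Phi_n(\pi)\;.
\end{equation}
Conditioning on zeros is only a convenience, since $X$ gates convert it to the usual convention. Note that $CZ_N=C_{N-1}(-Z)$, so the last row of Table~\ref{tab:results} includes $CZ_N$.

An extra ion, or ancilla, can be of two kinds:
\begin{itemize}
\item A \textbf{clean} ion starts in $\ket0$ and must be returned to $\ket0$.
\item A \textbf{borrowed} ion starts in any state, possibly entangled with other ions, and the complete sequence must act on it as the identity. Any idle data ion can be borrowed.
\end{itemize}

\section{Global pulses\label{sec:pulses}}
We adopt the model of Ref.~\cite{guide}: individually addressed ions are coupled to the center-of-mass mode $a$, in the Lamb--Dicke and rotating wave approximations. Driving the red and blue sidebands of each ion with equal strengths and opposite phases gives
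\begin{equation}
H=\hbar\sum_jX_j\left(f_ja^\dagger+f_j^*a\right)\;,\qquad |f_j|\le\eta\Omega/2\;,
\end{equation}
where $\eta$ is the Lamb--Dicke parameter of the mode and $\Omega$ is the largest available Rabi frequency. The $X_j$ commute with $H$, so they can be treated as numbers. Over a time $\tau$, constant $f_j$ produce the displacement $D(\alpha)=e^{\alpha a^\dagger-\alpha^*a}$ with $\alpha=-i\tau\sum_jf_jX_j$.

For real $p$ and $q$, the rule $D(\alpha)D(\beta)=e^{i\,{\rm Im}(\alpha\beta^*)}D(\alpha+\beta)$ gives the well-known closed loop \cite{MS,Milburn}
\begin{equation}
D(-iq)D(-p)D(iq)D(p)=e^{2ipq}\;.\label{eq:loop}
\end{equation}
Choose an ion $c$, and set $p=\sqrt{\pi/8}\,X_c$ and $q=\sqrt{2/\pi}\sum_{j\ne c}J_{cj}X_j$. The loop then applies $\exp(iX_c\sum_jJ_{cj}X_j)$, whatever the state of the mode. Up to one-qubit gates we may assume $|J_{cj}|\le\pi/4$, so a loop takes at most
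\begin{equation}
t_{\rm loop}=\sqrt{8\pi}/(\eta\Omega)\;.\label{eq:tloop}
\end{equation}
A waveform made of such loops produces $\exp(i\sum_{j<l}J_{jl}X_jX_l)$ for any couplings. If every coupled pair contains one of $k$ given ions, $k$ loops are enough. Waveforms that use all the modes to produce these gates have been demonstrated in Ref.~\cite{Grzesiak}.

As in Ref.~\cite{BMN}, we count each such gate as one global pulse and do not count one-qubit gates. Equivalently, a pulse is any gate which, in some product basis, multiplies $\ket x$ by $e^{iq(x)}$, with $q$ a real polynomial of degree at most two in the bits of $x$. We will use three consequences.
\begin{itemize}
\item \textbf{Controlled rotations}: One pulse can rotate every ion of a register about a fixed axis, each by its own angle depending affinely on the bits of a second register. Likewise, one pulse performs any set of $CNOT$ gates from one register to another.
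\item \textbf{Parallel sequences}: Call an ion \textit{read-only} if all the pulses and one-qubit gates of a sequence are diagonal in its computational basis. Sequences that share only read-only ions can run simultaneously, because their steps commute and their polynomials $q$ add.
\item \textbf{Toffoli layers}: Consider a set of three-qubit signs $(-1)^{xyz}$, each having a private bit $x$ that appears in no other. Four pulses apply all of them. Indeed, $(-1)^{xyz}=i^{xz+yz-(x\oplus y)z}$, so we add $y$ to $x$ modulo 2, apply $i^{-xz}$, undo the addition, and apply $i^{xz+yz}$.
\end{itemize}

\section{Building blocks\label{sec:blocks}}
\subsection{A sign from a borrowed ion}
Let $\ell(x)$ be an affine function, with integer coefficients, of the bits of a register. Consider the following rotation of a borrowed ion, by $2\pi/3$ about the axis $(1,1,1)$:
\begin{equation}
R=\exp\left(-\frac{i\pi}{3}\,\frac{X+Y+Z}{\sqrt3}\right)\;.
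\end{equation}
The gates $R^{\pm\ell(x)}$ cost one pulse each. Conjugation by $R$ permutes the Pauli operators cyclically, so $R^\ell XR^{-\ell}$ equals $X$, $Y$, or $Z$ for $\ell\equiv0$, $1$, or $2$. Here and below, $\equiv$ denotes congruence modulo 3. Since $(XX)^2=\mathbb I$ and $(YX)^2=(ZX)^2=-\mathbb I$, we find
\begin{equation}
\left(R^{\ell(x)}XR^{-\ell(x)}X\right)^2=(-1)^{[\ell(x)\not\equiv0]}\;\mathbb I\;.\label{eq:sign}
\end{equation}
Thus four pulses leave a sign on the register and act as the identity on the borrowed ion. The register is read-only, so the same four pulses can apply any number of these signs, with one borrowed ion for each. Any sign given by a quadratic polynomial in $x$ can be included in one of the pulses without a borrowed ion.

\subsection{Controlled-$Z$ gate on a small register\label{sec:small}}
We now show that, for $k\ge2$, \textit{four pulses implement $CZ_k$ with its $k$ ions read-only, using $d(k)$ borrowed ions, where}
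\begin{equation}
d(k)\le2^{k-2}-1\;.\label{eq:d}
\end{equation}
By Eq.~(\ref{eq:sign}), it is enough to write $[x\ne0]$ as a sum modulo 2 of tests modulo 3. Expansions of this type are familiar from classical branching programs \cite{Barrington}, and we need one with few terms. Let $r=\lfloor k/2\rfloor$, and define $s\in\mathbb F_3^r$ by $s_i=x_{2i-1}+x_{2i}$. The component $s_i$ vanishes only if both bits do.

\begin{itemize}
\item \textbf{Even $k$}: Let $\kappa$ run over the nonzero vectors of $\mathbb F_3^r$, keeping one from each pair $\pm\kappa$. If $s\neq0$, exactly $3^{r-1}$ of them have $\kappa\cdot s\not\equiv0$. This number is odd, so
\begin{equation}
[x\ne0]=\sum_\kappa[\kappa\cdot s\not\equiv0]\pmod2\;.
\end{equation}
The $r$ terms in which $\kappa$ has a single nonzero entry depend on two bits, and are therefore quadratic. This leaves $d(2r)=(3^r-1)/2-r$ terms.

\item \textbf{Odd $k$}: Now let $\kappa$ run over all of $\mathbb F_3^r$. The equation $\kappa\cdot s+x_k\equiv1$ has $3^{r-1}$ solutions if $s\ne0$, and $3^rx_k$ solutions if $s=0$. Hence
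\begin{equation}
[x\ne0]=\sum_\kappa[\kappa\cdot s+x_k\equiv1]\pmod2\;.
\end{equation}
The term $\kappa=0$ is linear. For each $i$, the two terms in which only $\kappa_i$ is nonzero add up to a function of three bits. Modulo 2, any such function is a quadratic polynomial plus a multiple of $[s_i+x_k\equiv1]$, because the latter contains the only cubic monomial, $x_{2i-1}x_{2i}x_k$. One borrowed ion therefore serves both terms, and $d(2r+1)=3^r-1-r$.
\end{itemize}
For $k=2,3,4,5$ these counts are $0,1,2,6$, which satisfy Eq.~(\ref{eq:d}). For $r\ge3$ the bound follows from $3^r\le4^r/2$.

Replacing some $x_j$ by $1-x_j$ lets us change the sign of any chosen basis state in the same way.

\subsection{Compression of a large register\label{sec:compress}}
The last block is the OR reduction \cite{HS}, in the one-pulse form of Ref.~\cite{BMN}. Let $A$ consist of $m$ ions labeled $0,\dots,m-1$, and let $|B|\le2^m-1$. Denoting by $w$ the number of ones in $B$, we define
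\begin{equation}
V=\prod_{j=0}^{m-1}\exp\left(-\frac{i\pi w}{2^{j+1}}X_j\right)\;.
\end{equation}
If $w=0$, this is the identity. Otherwise $w$ is an odd multiple of $2^j$ for some $j<m$, and $V$ acts on ion $j$ as $\pm iX$. For a basis state $\ket b$ of $B$, we thus have
\begin{equation}
V\ket0_A\ket0_B=\ket0_A\ket0_B\;,\qquad\Pi_AV\ket0_A\ket b_B=0\quad(b\ne0)\;.\label{eq:V}
\end{equation}

\section{Multiply controlled gates with trapped ions\label{sec:main}}
\subsection{The twenty-pulse sequence\label{sec:twenty}}
Given $n\ge1$ controls, let $m$ be the smallest positive integer with $n\le m+2^m-1$. Put $m$ of the controls in a register $A$ and the others in a register $B$. By the choice of $m$,
\begin{equation}
2^{m-1}-1\le|B|\le2^m-1\;.\label{eq:window}
\end{equation}
Each register can now serve as the workspace of the other. The upper bound lets us compress $B$ into $A$. The lower bound, together with Eq.~(\ref{eq:d}), lets us borrow from $B$ all the ions needed for $CZ_{m+1}$. For example, $n=100$ gives $m=7$, and we borrow 36 of the 93 ions of $B$.

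For a reflection $u=\hat u\cdot\vec\sigma$ of the target ion, with $\hat u$ a unit vector, define
\begin{equation}
G_u=\Pi_A\otimes u+(\mathbb I-\Pi_A)\otimes\mathbb I\;,\qquad Q_u=V^\dagger G_uV\;.
\end{equation}
Both square to the identity. The gate $G_u$ is $CZ_{m+1}$ up to a rotation of the target, so it takes four pulses, and $Q_u$ takes six. Since Eq.~(\ref{eq:sign}) is an operator identity, it does not matter that the borrowed ions are entangled with $A$.

By Eq.~(\ref{eq:V}), the $G_u$ inside $Q_u$ does nothing to an input with $A=0$ and $b\ne0$, and $V^\dagger$ then cancels $V$. Therefore
\begin{equation}
Q_u\ket0_A\ket b_B\ket\psi=\ket0_A\ket b_B\,u^{[b=0]}\ket\psi\;.\label{eq:Q}
\end{equation}
In particular, $Q_u$ preserves the subspace $A=0$. Being unitary, it also preserves the subspace $A\ne0$, although its action there is complicated.

This unwanted action cancels in the product $G_uQ_vG_uQ_v$, where $v$ is a second reflection. There are three cases.
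\begin{itemize}
\item If $A\ne0$, both factors $G_u$ act trivially, and the product is $Q_v^2=\mathbb I$.
\item If $A=0$ and $B\ne0$, both factors $Q_v$ act trivially, and the target receives $u^2=\mathbb I$.
\item If $A=0$ and $B=0$, the target receives $(uv)^2$.
\end{itemize}
Any $W\in SU(2)$ can be written as $e^{i\varphi\hat n\cdot\vec\sigma}$. Take $\hat u$ perpendicular to $\hat n$, and let $\hat v$ be $\hat u$ rotated about $\hat n$ by $\varphi/2$. Then $uv=\hat u\cdot\hat v+i(\hat u\times\hat v)\cdot\vec\sigma=e^{i\varphi\hat n\cdot\vec\sigma/2}$, and we obtain
\begin{equation}
C_n(W)=G_u\,V^\dagger G_vV\,G_u\,V^\dagger G_vV\;.\label{eq:main}
\end{equation}
\textit{Every multiply controlled $SU(2)$ gate is thus implemented exactly by $4+6+4+6=20$ pulses, with no extra ion.}

For $W=-\mathbb I$, the left side is $CZ_n\otimes\mathbb I$ and the target is merely borrowed. \textit{The controlled-$Z$ and Toffoli gates of any size therefore take 20 pulses and one borrowed ion.}

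\subsection{Shorter sequences with clean ions}
If the extra ion is clean, we use it as the target in the following steps.
\begin{itemize}
\item Apply $G_X$, which sets the target to $\ket1$ exactly when $A=0$.
\item Apply $Q_Z$. This is the identity when the target is $\ket0$. When the target is $\ket1$ we have $A=0$, and Eq.~(\ref{eq:Q}) gives the sign $(-1)^{[b=0]}$.
\item Apply $G_X$ again to reset the target.
\end{itemize}
This implements $CZ_n$ in $4+6+4=14$ pulses.

If $m=\lceil\log_2(N+1)\rceil$ clean ions are available, with $N\ge2$, we take them as $A$ and the $N$ data ions as $B$. By Eq.~(\ref{eq:V}), the sequence $V^\dagger(\mathbb I-2\Pi_A)V$ applies $CZ_N$ to $B$. Since $d(m)\le N$, the middle gate can borrow its ions from $B$, and the total is 6 pulses.

\subsection{Duration}
A global pulse can take a long time, so the duration needs its own bound. In Eq.~(\ref{eq:main}), every coupled pair contains the target or an ion of $A$. Each pulse therefore consists of at most $m+1$ loops. For $N=n+1$ ions we have $m\le\lceil\log_2N\rceil$, and Eq.~(\ref{eq:tloop}) bounds the total time spent on the sidebands by
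\begin{equation}
t\le20\left(\lceil\log_2N\rceil+1\right)\frac{\sqrt{8\pi}}{\eta\Omega}\;.\label{eq:time}
\end{equation}
With the same mode and the same Rabi frequency per tone, the Cirac--Zoller sequence takes about $2\pi N/(\eta\Omega)$. The ratio of the two times is $O(\log N/N)$.

\section{Removing the last extra ion\label{sec:none}}
Equation~(\ref{eq:main}) is a commutator, so it only produces gates of determinant one. A general $W\in U(2)$ equals $e^{i\theta}W'$ with $W'\in SU(2)$, and $C_n(W)=C_n(W')\,\Phi_n(\theta)$. It remains to implement $\Phi_N(\theta)$ on $N$ ions alone. In this section, a sequence is called \textbf{short} if its number of pulses is bounded by an absolute constant.

We read a register of $n$ ions as an integer $b$, with the first ion least significant. Its \textbf{negation} $\nu(b)=-b\bmod2^n$ flips all the bits that come after the first 1, and satisfies
\begin{equation}
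b+\nu(b)=2^n\left(1-[b=0]\right)\;.\label{eq:neg}
\end{equation}
A phase $e^{i\beta b}$ is a product of one-qubit gates. Applying it before and after a negation singles out $b=0$. This is a variant of Gidney's use of an incrementer \cite{Gidney}. We will find short negations, first for a small register with borrowed ions and then for a large register with a few clean ions, and combine them as before.

\subsection{Small register with borrowed ions\label{sec:tree}}
We show that \textit{56 pulses implement $\Phi_m(\theta)$ with at most $2\cdot8^m$ borrowed ions.}

Arrange $2^m-1$ borrowed ions as a binary tree, with one bit $y_\mu$ for each binary string $\mu$ of length less than $m$. Reading each bit as an instruction to turn left or right defines a \textbf{path} $p(y)\in\{0,1\}^m$, with $p_j=y_{p_1\dots p_{j-1}}$. The path will act as a temporary $m$-bit register.

Call a permutation $g$ \textit{triangular} if $g(z)_j=z_j\oplus c(z_1\dots z_{j-1})$ for some Boolean function $c$. Such a map also permutes the strings of each length less than $m$. Define its action $\hat g$ on the tree by
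\begin{equation}
(\hat gy)_{g(\mu)}=y_\mu\oplus c(\mu)\;.
\end{equation}
If the old path has reached $\mu$ and the new path has reached $g(\mu)$, their next bits are $y_\mu$ and $y_\mu\oplus c(\mu)$. By induction, $p(\hat gy)=g(p(y))$. Moreover, $\hat g$ is affine: $\hat gy=Ly\oplus\lambda$, with $L$ a permutation matrix. The negation $\nu$, the maps $z\mapsto z\oplus x$, and their compositions are all triangular.

Let $x$ be the current content of the $m$-ion register, and let $(x,p)=(\xi,\rho)$ initially. Consider the following steps, each shown with the resulting pair $(x,p)$.
\begin{enumerate}
\item Add $p$ to $x$ bitwise: $(\xi\oplus\rho,\ \rho)$.
\item Apply $\hat g$ with $g(z)=z\oplus x$: $(\xi\oplus\rho,\ \xi)$.
\item Add $p\oplus\nu(p)$ to $x$: $(\nu(\xi)\oplus\rho,\ \xi)$.
\item Apply $\hat g$ with $g(z)=\nu(z)\oplus x$: $(\nu(\xi)\oplus\rho,\ \rho)$.
\item Add $p$ to $x$: $(\nu(\xi),\ \rho)$.
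\end{enumerate}
In steps 2 and 4, $L$ and $\lambda$ depend on $x$. We perform these steps with a second borrowed tree $y'$, adding $L^{-1}y'$ to $y$ and then adding $Ly\oplus\lambda$ to $y'$. The second tree now holds $\hat g$ of the original $y$, and the two trees exchange roles.

There are seven bitwise additions in all. Each added bit is a sum of at most $2^m$ conjunctions of bits or their complements. In steps 1, 3, and 5 these are $[p(y)=z]=\prod_j[y_{z_1\dots z_{j-1}}=z_j]$. In steps 2 and 4 they are $[x=z]$ times one tree bit or its complement. Hadamard gates on the receiving ions turn an addition into at most $4^m$ controlled-$Z$ gates, each on at most $m+2$ read-only ions. By Sec.~\ref{sec:small}, these take four pulses together and borrow at most $8^m$ further ions.

The resulting sequence $K$ has 28 pulses. It permutes basis states, negating $x$ and scrambling the trees. With $\Gamma=e^{-i\theta x/2^m}$, the product $K^\dagger\Gamma K\Gamma$ restores every ion and leaves the phase $e^{-i\theta(\xi+\nu(\xi))/2^m}$. By Eq.~(\ref{eq:neg}), this is $\Phi_m(\theta)$.

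\subsection{Large register with few clean ions\label{sec:large}}
Next we show that \textit{a short sequence negates $n$ ions using $O((\log\log n)^2)$ clean ions.} As in the incrementers of Refs.~\cite{KG,Vandaele}, parts of the register will serve as conditionally clean workspace. The construction has three stages.

\medskip\noindent\textbf{Flags}: Cut a register into consecutive blocks $B_1,\dots,B_r$. Let $h_j=1$ if any of $B_1,\dots,B_j$ is nonzero, with $h_0=0$, and let $e_j=h_j\oplus h_{j-1}$ mark the first nonzero block. Negating the register means negating the block with $e_j=1$ and complementing the blocks with $h_{j-1}=1$. This changes none of the flags $h_j,e_j$, so they can be erased afterwards by reversing their computation.

That computation is short:
\begin{itemize}
\item Write the OR of each block into a clean ion, using Toffoli gates from Sec.~\ref{sec:twenty} in parallel, each with its own spare ion.
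\item Copy these bits with one pulse, so that each $h_j$ has its own inputs.
\item Compute all $h_j$ in parallel in the same way, and then all $e_j$ with one pulse.
\item Undo the first two steps.
\end{itemize}
It uses $4r+r(r+1)/2\le5r^2$ clean ions.

\medskip\noindent\textbf{Equal blocks}: We claim that a register of at most $s^l$ ions can be negated with a workspace of $5ls^2$ clean ions, by a sequence of the form $C^\dagger FC$. Here $C$ has $O(l)$ pulses, and $F$ is a set of $CNOT$ gates with controls in the workspace and distinct targets in the register.

For $l=0$, negation is the identity. For $l\ge1$, cut the register into at most $s$ blocks of $s^{l-1}$ ions, the last possibly shorter. Let $C'^\dagger F'C'$ be the sequence for $B_1$ given by induction, and let $C$ consist of three steps:
\begin{itemize}
\item Compute the flags, in $5s^2$ new clean ions.
\item If $e_j=1$ for some $j\ge2$, swap $B_j$ with $B_1$, which is then zero. A shorter last block is swapped with the most significant end of $B_1$.
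\item Apply $C'$ to $B_1$.
\end{itemize}
For the swap, we add $\bigoplus_{j\ge2}e_jB_j$ to $B_1$, add $e_jB_1$ to each $B_j$ with $j\ge2$, and repeat the first addition. After Hadamard gates on the receiving ions, each addition is a Toffoli layer whose private bits lie in the blocks $B_j$ with $j\ge2$.

Let $F$ consist of $F'$ and of $CNOT$ gates from $h_{j-1}$ to every ion of $B_j$, for $j\ge2$. The latter commute with $C'$. Hence $C^\dagger FC$ negates the first nonzero block, complements the later ones, returns the block to its place, and erases the flags. This proves the claim.

Adding a control bit $e$ to every gate of $F$ turns it into a Toffoli layer. If $e=1$ and the workspace is zero, the sequence negates the register. If $e=0$, it equals $C^\dagger C=\mathbb I$, \textit{whatever the workspace contains}.

\medskip\noindent\textbf{Growing blocks}: Set $s_1=6$ and $s_{j+1}=s_j^2$. Cut the $n$ ions into blocks with $|B_j|=s_j^6$, the last possibly shorter, so that there are $r=O(\log\log n)$ blocks. With $l=6$, negating $B_j$ is short and needs $30s_j^2$ workspace ions. For $j\ge2$ these fit in the preceding block, since $|B_{j-1}|=s_j^3$ and $s_j\ge36$. For $j=1$ we supply a clean block $B_0$ of $30s_1^2$ ions. We then proceed as follows.
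\begin{itemize}
\item Compute the flags of $B_1,\dots,B_r$.
\item For all odd $j$ in parallel, negate $B_j$ under the control of $e_j$, with $B_{j-1}$ as workspace. Then do the same for all even $j$.
\item Complement the blocks with $h_{j-1}=1$, and erase the flags.
\end{itemize}
At most one $e_j$ equals 1, and for that $j$ the block $B_{j-1}$ is zero, as required. All the other controlled negations act as the identity. The sequence is short and uses $30s_1^2+5r^2$ clean ions.

\subsection{The gate without ancillas}
Split the $N$ ions into a register $A$ of size $m=O((\log\log N)^2)$ and a register $B$ of size $n=N-m$. Choose $m$ large enough that Sec.~\ref{sec:large} gives a short sequence $M$ with
\begin{equation}
M\ket0_A\ket b_B=\ket0_A\ket{\nu(b)}_B\;.
\end{equation}
As with $Q_u$, unitarity implies that $M$ also preserves the subspace $A\ne0$. Since $8^m=N^{o(1)}$, we have $n\ge2\cdot8^m$ for all but finitely many $N$. We treat these large $N$ first.

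Let $T$ flip every ion of $B$ when $A=0$. This is a Toffoli gate from $A$ to one ion of $B$, placed between two sets of $CNOT$ gates from that ion to the rest of $B$. Borrowing another ion of $B$, it takes 22 pulses. Flipping all the bits reverses the sign of $\tilde b=b-(2^n-1)/2$, so
\begin{equation}
E=e^{i\beta\tilde b/2}\,T\,e^{-i\beta\tilde b/2}\,T=e^{i\beta\Pi_A\tilde b}\;.
\end{equation}
On the subspace $A\ne0$, the product $M^\dagger EME$ reduces to $M^\dagger M=\mathbb I$. On the subspace $A=0$, Eq.~(\ref{eq:neg}) shows that it applies the phase $\beta(1-2^n[b=0])$. Choosing $\beta=-\theta/2^n$ gives
\begin{equation}
\Phi_N(\theta)=e^{-i\beta\Pi_A}\,M^\dagger EME\;.
\end{equation}
The first factor is $\Phi_m(-\beta)$ on $A$. By Sec.~\ref{sec:tree}, it takes 56 pulses with ions borrowed from $B$, so the whole sequence is short.

For the finitely many remaining $N$, iterating $\Phi_N(\theta)=C_{N-1}(e^{i\theta Z/2})\,\Phi_{N-1}(\theta/2)$ gives at most $20(N-1)$ pulses, which is again bounded. \textit{Hence there is an absolute constant such that, for every $N$ and every $W\in U(2)$, that many pulses implement $C_{N-1}(W)$ exactly on $N$ ions.}

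\section{Concluding remarks\label{sec:conclusion}}
We have shown that an arbitrary number of controls can be attached to a one-qubit gate at a constant cost in global pulses. Specifically,
\begin{enumerate}
\item \textit{With extra ions}: The $N$-ion controlled-$Z$ gate takes 20 pulses with one borrowed ion, 14 with one clean ion, and 6 with $\lceil\log_2(N+1)\rceil$ clean ions.
\item \textit{Without extra ions}: Multiply controlled $SU(2)$ gates take 20 pulses, and all other multiply controlled one-qubit gates take a bounded number.
\end{enumerate}
Like other gates based on Eq.~(\ref{eq:loop}), these need no auxiliary level and no ground-state cooling, provided the ions stay in the Lamb--Dicke regime. Together with Ref.~\cite{Zhou}, the results also separate two models: at constant depth, the exact Toffoli gate needs a superlinear number of ancillas with fan-out gates and none with global pulses.

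There are two main limitations:
\begin{enumerate}
\item \textit{Constants}: We do not claim that 6, 14, and 20 are minimal, and shorter sequences exist for a few ions. The time bound (\ref{eq:time}) beats the Cirac--Zoller sequence only for chains of more than a hundred ions. The construction of Sec.~\ref{sec:none} settles the asymptotic question, but its constant is far too large for practical use, and it involves exponentially small rotation angles.
\item \textit{Noise}: The gates are exact within the model of Sec.~\ref{sec:pulses}. We have not analyzed heating, spectator modes, or calibration errors, and the error of a single global pulse may well grow with $N$.
\end{enumerate}
Finding the smallest pulse counts, and a practical sequence for the Toffoli gate with no extra ion, remain open problems.

\begin{thebibliography}{99}
\bibitem{guide} F. Bernardini, A. Chakraborty, and C. R. Ord\'o\~nez, ``Quantum computing with trapped ions: a beginner's guide,'' arXiv:2303.16358.
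\bibitem{CZ} J. I. Cirac and P. Zoller, Phys. Rev. Lett. \textbf{74}, 4091 (1995).
\bibitem{Fang} C. Fang, Y. Wang, K. Sun, and J. Kim, ``Realization of scalable Cirac-Zoller multi-qubit gates,'' arXiv:2301.07564.
\bibitem{Kang} M. Kang, T. Kim, J. Hong, and J. Huh, ``Efficient multi-controlled gate implementation in trapped-ion systems,'' arXiv:2605.04654.
\bibitem{Groenland} K. Groenland, F. Witteveen, K. Schoutens, and R. Gerritsma, ``Signal processing techniques for efficient compilation of controlled rotations in trapped ions,'' arXiv:2001.05231.
\bibitem{singlestep} S. E. Rasmussen \textit{et al.}, Phys. Rev. A \textbf{101}, 022308 (2020); J. D. Arias Espinoza \textit{et al.}, arXiv:2010.08490.
\bibitem{Arguello} E. Arg\"uello, A. Belenchia, B. Desef, and S. W\"olk, ``Fast multi-qubit gates compilation via global interactions,'' arXiv:2612.50877.
\bibitem{Grzesiak} N. Grzesiak \textit{et al.}, Nat. Commun. \textbf{11}, 2963 (2020).
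\bibitem{BMN} S. Bravyi, D. Maslov, and Y. Nam, ``Constant-cost implementations of Clifford operations and multiply controlled gates using global interactions,'' Phys. Rev. Lett. \textbf{129}, 230501 (2022), arXiv:2207.08691.
\bibitem{Nie} J. Nie, W. Zi, and X. Sun, ``Quantum circuit for multi-qubit Toffoli gate with optimal resource,'' arXiv:2402.05053.
\bibitem{Gidney} C. Gidney, ``Using quantum gates instead of ancilla bits,'' algassert.com (22 June 2015).
\bibitem{Vandaele} V. Vandaele, ``Asymptotically optimal quantum circuits for comparators and incrementers,'' arXiv:2603.12917.
\bibitem{Zhou} H. Zhou, ``Size--accuracy tradeoffs for constant-depth multi-controlled Toffolis with fanouts,'' arXiv:2612.38288.
\bibitem{HS} P. H\o yer and R. \v{S}palek, Theory of Computing \textbf{1}, 81 (2005).
\bibitem{KG} T. Khattar and C. Gidney, ``Rise of conditionally clean ancillae for efficient quantum circuit constructions,'' arXiv:2407.17966.
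\bibitem{Barenco} A. Barenco \textit{et al.}, Phys. Rev. A \textbf{52}, 3457 (1995).
\bibitem{MS} A. S\o rensen and K. M\o lmer, Phys. Rev. A \textbf{62}, 022311 (2000).
\bibitem{Milburn} G. J. Milburn, S. Schneider, and D. F. V. James, Fortschr. Phys. \textbf{48}, 801 (2000).
\bibitem{Barrington} D. A. Barrington, ``Width-3 permutation branching programs,'' MIT/LCS/TM-293 (1985); D. A. Mix Barrington, H. Straubing, and D. Th\'erien, Inf. Comput. \textbf{89}, 109 (1990).
\end{thebibliography}
\end{document}
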